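# Exact asymptotics of the speedup for a diffusion in a drifted Brownian potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a diffusion in a Brownian potential with drift $-\kappa/2$ travels abnormally far. For $0<\kappa<1$, G. Faraud found the leading order of its logarithm in part of the moderate deviation range. We give an asymptotic equivalent of the probability itself, annealed and quenched, for every $\kappa>0$. The annealed formula holds uniformly over the whole region where the probability is small. For $0<\kappa<1$ it takes the form of a convergent Cramér series. We also determine when the quenched logarithmic asymptotics hold almost surely. The main tools are Kotani's lemma, a factorization of hitting times and a Schrödinger operator with a uniform spectral gap.

## 1. Introduction.

Random walks in a one-dimensional random environment are among the simplest models in which disorder changes the nature of transport; see for instance [13]. S. Schumacher [17] and T. Brox [4] proposed the following continuous counterpart. Take a two-sided Brownian motion $W$ and $\kappa>0$, and put $W_\kappa(x)=W(x)-\kappa x/2$. Given $W$, let $X$ be the diffusion started at $0$ with generator
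$$\mathcal A=\frac12e^{W_\kappa(x)}\frac d{dx}\Big(e^{-W_\kappa(x)}\frac d{dx}\Big).$$
We write $\mathcal P$ for the law of $W$, $P_W$ for the quenched law and $\mathbb P$ for the annealed law. The hitting time of $x$ is $H(x)$. The quenched and annealed densities of $X_t$ are $d_t^W$ and $d_t$.

The typical behavior was described by K. Kawazu and H. Tanaka [12] and by Y. Hu, Z. Shi and M. Yor [9]. The speed is $v_\kappa=(\kappa-1)^+/4$, and $X_t$ is of order $t^\kappa$ when $\kappa<1$. M. Taleb [18] proved large deviation principles for $X_t/t$. For $0<\kappa<1$ and $1\ll u\ll t^{1-\kappa-\varepsilon}$, G. Faraud [6] proved that
$$-\log\mathbb P(X_t>t^\kappa u)\sim C_1u^{1/(1-\kappa)},\tag{1.1}$$
and gave a quenched analogue and slowdown estimates. The recurrent case is treated in [8], and logarithmic small-time asymptotics in [19]. For random walks, the speedup and slowdown exponents are found in [7], and precise slowdown asymptotics in [5].

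These speedup results all concern the logarithm of the probability. Our aim is an equivalent of the probability itself, with no restriction on the range. We do not revisit the slowdown.

We begin with the annealed setting. For $\lambda>0$ we always write $k=\sqrt{2\lambda}$. On $L^2(\mathbb R)$ consider
$$\mathcal H_\lambda=-\frac12\frac{d^2}{ds^2}+V_\lambda,\qquad V_\lambda(s)=2k^2\sinh^2s+(\kappa+1)k\sinh s+\frac{\kappa^2}8 .$$
Let $\Lambda(\lambda)$ be its lowest eigenvalue and $f_\lambda$ the positive normalized eigenfunction. With $K_\kappa$ the modified Bessel function and $\langle f,g\rangle=\int fg\,ds$, set
$$\Omega_\lambda(s)=\frac{e^{-\kappa s/2-2k\cosh s}}{\sqrt{2K_\kappa(4k)}},\qquad r_\lambda(s)=\int_{\mathbb R}\frac{\Omega_\lambda(s')^2}{1+e^{s+s'}}\,ds',$$
$$A(\lambda)=\langle f_\lambda,\Omega_\lambda\rangle^2,\qquad B(\lambda)=\langle f_\lambda,\Omega_\lambda\rangle\langle f_\lambda,r_\lambda\Omega_\lambda\rangle .$$
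We shall see that $\Lambda'$ decreases strictly from $1/v_\kappa$ to $0$. We shall also see that $A$ and $B$ are continuous and positive, with $A(0+)=B(0+)=A(\infty)=1$ and $B(\infty)=1/2$.

**Theorem 1.1 (Annealed speedup).** *Let $\kappa>0$. For $t>0$ and $x>v_\kappa t$, define $\lambda$ by $x\Lambda'(\lambda)=t$, and put*
$$I=x\Lambda(\lambda)-\lambda t,\qquad N=-x\lambda^2\Lambda''(\lambda).$$
*Then $N\asymp I$ and, uniformly in $(x,t)$ as $N\to\infty$,*
$$\mathbb P(H(x)\le t)=A(\lambda)\frac{e^{-I}}{\sqrt{2\pi N}}\big(1+O(N^{-1})\big),$$
$$\mathbb P(X_t>x)=B(\lambda)\frac{e^{-I}}{\sqrt{2\pi N}}\big(1+O(N^{-1})\big),$$
$$d_t(x)=\Lambda(\lambda)B(\lambda)\frac{e^{-I}}{\sqrt{2\pi N}}\big(1+O(N^{-1})\big).$$
*Conversely, along any sequence $(x,t)$ with $\mathbb P(H(x)\le t)\to0$, we eventually have $x>v_\kappa t$, and $N\to\infty$.*

Thus one formula covers moderate deviations, large deviations, the region $x\gg t$ and small times. In the setting of (1.1) it can be made more explicit. For $0<\kappa<1$, put
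$$a=\frac{2^{3\kappa-1}\kappa\,\Gamma(1-\kappa)}{\Gamma(\kappa)},\qquad C_1=\frac{1-\kappa}\kappa(a\kappa)^{\frac1{1-\kappa}},\qquad U=u^{\frac1{1-\kappa}},\qquad \rho=\frac Ut .$$

**Theorem 1.2 (Cramér series).** *Let $0<\kappa<1$. There is a power series $\mathcal J$ in three variables, convergent near $0$, with $\mathcal J(0)=C_1$, such that for $t\to\infty$ and $1\ll u\ll t^{1-\kappa}$,*
$$\mathbb P(X_t>t^\kappa u)\sim\mathbb P\Big(\sup_{s\le t}X_s\ge t^\kappa u\Big)\sim\frac{\exp\big(-U\mathcal J(\rho^\kappa,\ \rho^\kappa\log\frac1\rho,\ \rho^{1-\kappa})\big)}{\sqrt{2\pi\kappa C_1U}}.$$
*One may replace $\mathcal J$ by the constant $C_1$ if and only if $u\ll u_*(t)$, where*
$$u_*(t)=(t^\kappa/\log t)^{\frac{1-\kappa}{1+\kappa}}\ \text{ if }\kappa\le\tfrac12,\qquad u_*(t)=t^{\frac{(1-\kappa)^2}{2-\kappa}}\ \text{ if }\kappa>\tfrac12 .$$

In particular (1.1) holds with $\varepsilon=0$. When $\varepsilon>0$, finitely many terms of $\mathcal J$ give the equivalent.

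We now consider a fixed environment. Let $\Phi_x(\lambda)=-\log E_W[e^{-\lambda H(x)}]$. Let $R_\lambda(x)$ be the quenched probability that the diffusion started at $x$ lies to the right of $x$ at an independent exponential time of rate $\lambda$.

**Theorem 1.3 (Quenched speedup).** *Let $\kappa>0$. For almost every $W$, the following holds. For $x>0$ and $0<t<E_W[H(x)]$, define $\lambda_W$ by $\Phi_x'(\lambda_W)=t$, and put $I_W=\Phi_x(\lambda_W)-\lambda_Wt$ and $N_W=-\lambda_W^2\Phi_x''(\lambda_W)$. Then, as $N_W\to\infty$, with absolute implied constants,*
$$P_W(H(x)\le t)=\frac{e^{-I_W}}{\sqrt{2\pi N_W}}\big(1+O(N_W^{-1})\big),$$
$$P_W(X_t>x)=R_{\lambda_W}(x)\frac{e^{-I_W}}{\sqrt{2\pi N_W}}\big(1+O(N_W^{-1})\big).$$

**Theorem 1.4.** *Let $0<\kappa<1$, $t\to\infty$ and $1\ll u\ll t^{1-\kappa}$. Put $x=t^\kappa u$ and $C_3=\kappa^{-1/(1-\kappa)}C_1$.*

*(i) We have $N_W/U\to\kappa C_3$ and $-U^{-1}\log P_W(X_t>x)\to C_3$ in $\mathcal P$-probability. If $U\gg\log\log t$, these limits hold almost surely.*

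*(ii) If $U=O(\log\log t)$, then $\limsup_{t\to\infty}\big(-U^{-1}\log P_W(X_t>x)\big)>C_3$ almost surely.*

*The same holds with $P_W(H(x)\le t)$ in place of $P_W(X_t>x)$.*

Theorem 1.3 of [6] asserts almost sure convergence however slowly $u$ grows. Part (ii) shows that a growth condition must be added.

Several of our tools come from earlier work. Kotani's lemma is applied to this model in [12, 8, 18, 6], and the quenched Lyapunov exponent is computed in [3]. The role of an isolated lowest eigenvalue of an auxiliary Schrödinger operator was pointed out by Woods, Yurkevich, Lerner and Kovtun [20]. They obtained its leading order by formal matching, and Lemma 2.5 is a rigorous, all-order form of such a matching. The factorization of hitting times is classical [21]. Saddle point estimates in the style of Bahadur and Rao [1] were obtained for first passage laws of deterministic diffusions in [14]. The main work here is to make the annealed estimates uniform in $\lambda\in(0,\infty)$ and along the whole line of integration.

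The paper has two further sections:

- Section 2 contains the proofs of Theorems 1.1 and 1.2.
- Section 3 contains the proofs of Theorems 1.3 and 1.4.

## 2. The annealed estimate.

The letters $c,C$ denote positive constants depending only on $\kappa$, and $\asymp$ means that a ratio lies between two such constants.

### 2.1 Preliminary statements.

By Feller's test and the ergodic theorem, $\pm\infty$ are almost surely natural boundaries. Let $\psi_\lambda$ and $\phi_\lambda$ be the positive increasing and decreasing solutions of $\mathcal Af=\lambda f$. Set $Y_\lambda=\psi_\lambda'/\psi_\lambda$ and $\tilde Y_\lambda=-\phi_\lambda'/\phi_\lambda$. The usual formulas for hitting times and Green functions [2, Chapter II] read as follows.

**Statement 2.1.** *We have $\Phi_x(\lambda)=\int_0^xY_\lambda(y)\,dy$ and $R_\lambda=\tilde Y_\lambda/(Y_\lambda+\tilde Y_\lambda)$. For $x>0$, the Laplace transforms in $t$ of $P_W(H(x)\le t)$, $P_W(X_t>x)$ and $d_t^W(x)$ are $\lambda^{-1}e^{-\Phi_x(\lambda)}m_\lambda$, where respectively*
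$$m_\lambda=1,\qquad m_\lambda=R_\lambda(x),\qquad m_\lambda=\frac{2\lambda}{Y_\lambda(x)+\tilde Y_\lambda(x)} .$$

Let $\mathsf c_\lambda,\mathsf s_\lambda$ solve $\mathcal Af=\lambda f$ with $(f(0),f'(0))=(1,0)$ and $(0,1)$ respectively. The next facts are in [16, Chapters 6, 7 and 15].

**Statement 2.2.** *The complete Bernstein functions form a convex cone containing $1$ and $\lambda$. A nonzero element $g$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$, and*
$$\frac{g'(z)}{g(z)}=\int_0^\infty\frac{\eta(s)\,ds}{(z+s)^2}\quad\text{for some }0\le\eta\le1 .$$
*The Weyl functions $Y_\lambda(x)$, $\tilde Y_\lambda(x)$ and, for $x>0$, $\mathsf c_\lambda(x)/\mathsf s_\lambda(x)$ are complete Bernstein functions of $\lambda$.*

Comparison with the case $\eta\equiv1$, that is $g(z)=z$, gives for real $y$
$$1\le\frac{|g(\lambda(1+iy))|}{g(\lambda)}\le|1+iy|,\qquad 0\le-\lambda^2(\log g)''(\lambda)\le1 .\tag{2.1}$$
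The representation also gives
$$|\log(g(z)/g(\lambda))|\le2\quad\text{for }|z-\lambda|\le\lambda/2 .\tag{2.2}$$
Each $m_\lambda$ is a quotient of two such functions, so $|m_{\lambda(1+iy)}|\le|1+iy|\,m_\lambda$.

Let $\mu_1<\mu_2<\cdots$ be the Dirichlet eigenvalues of $-\mathcal A$ on $[0,x]$. The function $z\mapsto\mathsf s_z(x)$ is entire of order $1/2$ with zeros $-\mu_j$. Hence
$$e^{\Phi_x(z)}=\mathsf c_z(x)+Y_z(0)\mathsf s_z(x)=\mathsf s_0(x)\,g(z)\prod_j\Big(1+\frac z{\mu_j}\Big),\tag{2.3}$$
where $g(z)=\mathsf c_z(x)/\mathsf s_z(x)+Y_z(0)$ is a complete Bernstein function. In particular
$$\Phi_x'(z)=\int_0^\infty\frac{\xi(s)\,ds}{(z+s)^2}\quad\text{for some }\xi\ge0 .\tag{2.4}$$
Put
$$\mathcal N_x(\lambda)=-\lambda^2\Phi_x''(\lambda),\qquad D(y)=\frac12\sum_j\log\Big(1+\frac{\lambda^2y^2}{(\lambda+\mu_j)^2}\Big).$$
By (2.1) and (2.3), we have $\sum_j\lambda^2/(\lambda+\mu_j)^2\ge\mathcal N_x(\lambda)-1$ and
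$$|e^{-\Phi_x(\lambda(1+iy))}|\le e^{-\Phi_x(\lambda)-D(y)} .\tag{2.5}$$
The inequality $\log(1+\alpha\beta)\ge\alpha\log(1+\beta)$, valid for $0\le\alpha\le1$ and $\beta\ge0$, yields
$$\begin{aligned}
D(y)&\ge\tfrac12(\mathcal N_x(\lambda)-1)\log(1+y^2)&&\text{for all }y,\\
D(y)&\ge\tfrac13(\mathcal N_x(\lambda|y|)-1)&&\text{for }|y|\ge1,\\
D(y)&\ge(y/M)^2D(M)&&\text{for }|y|\le M.
\end{aligned}\tag{2.6}$$
Since $e^{-D(y)}$ decays faster than any power, Laplace inversion applies. For every $\lambda>0$, each quantity in Statement 2.1 equals
$$\frac1{2\pi}\int_{\mathbb R}e^{zt-\Phi_x(z)}m_z\,\frac{dy}{1+iy},\qquad z=\lambda(1+iy).\tag{2.7}$$

**Statement 2.3 (Kotani's lemma [12]).** *Write $Y_\lambda(x)=ke^{S_x}$. Then $S$ is the stationary solution of*
$$dS_x=dW(x)-b(S_x)\,dx,\qquad b(s)=\kappa/2+2k\sinh s,$$
*and it is reversible with respect to $\pi(ds)=\Omega_\lambda(s)^2ds$. The variable $\tilde Y_\lambda(x)$ has the law of $ke^{-S_0}$.*

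The equation follows at once from $(e^{-W_\kappa}\psi_\lambda')'=2\lambda e^{-W_\kappa}\psi_\lambda$. The last assertion follows by reflecting space, which changes $\kappa$ into $-\kappa$. Note that $Y_z(x)$ depends only on the increments of $W$ to the left of $x$, and $\tilde Y_z(x)$ only on those to the right.

We have $\mathbb EY_\lambda^j=k^jK_{\kappa-j}(4k)/K_\kappa(4k)$. In particular
$$\gamma(\lambda):=\mathbb EY_\lambda=\mathbb E[2\lambda/\tilde Y_\lambda]=\frac{kK_{\kappa-1}(4k)}{K_\kappa(4k)} .$$
Thus $\gamma(0+)=0$, $\gamma'(0+)=1/v_\kappa$, and $\gamma\sim k$ at infinity. If $\kappa<1$, then $\gamma(\lambda)\sim(a/\kappa)\lambda^\kappa$ at $0$.

**Statement 2.4 (Grosswald, Ismail; see [10]).** *With $\mathrm H^{(1)}_\kappa$ the Hankel function,*
$$\gamma(\lambda)=\frac1{2\pi^2}\int_0^\infty\frac\lambda{s(\lambda+s)}\,\big|\mathrm H_\kappa^{(1)}(4\sqrt{2s})\big|^{-2}ds .$$

So $\gamma$ is a complete Bernstein function. The last factor is of order $s^\kappa$ for $s\le1$ and of order $\sqrt s$ for $s\ge1$. Define
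$$\omega(\lambda)=\begin{cases}\sqrt\lambda&\text{if }\lambda\ge1,\\ \lambda^{\kappa\wedge2}&\text{if }\lambda<1,\ \kappa\ne2,\\ \lambda^2\log(e/\lambda)&\text{if }\lambda<1,\ \kappa=2.\end{cases}$$
Statement 2.4 and the standard asymptotics of $K_\nu$ give, for all $\lambda>0$,
$$-\lambda^2\gamma''(\lambda)\asymp\omega(\lambda),\qquad \operatorname{Var}Y_\lambda\le C\omega(\lambda).\tag{2.8}$$
With $\sigma=\kappa\wedge\frac12$, we also have
$$cM^\sigma\omega(\lambda)\le\omega(M\lambda)\le CM^2\omega(\lambda)\quad\text{for }M\ge1.\tag{2.9}$$

We end with the form of the saddle point method that we need.

**Lemma 2.1.** *Let $L\ge1$. Let $h,\chi$ be holomorphic and bounded by $L$ on the disc $|y|<1/L$, with $h(0)=1$ and $\chi(y)=O(y^3)$. Suppose that $\Psi:\mathbb R\to\mathbb C$ is measurable, that $|\Psi(y)|\le L(1+y^2)^{-N/L}$ on $\mathbb R$, and that*
$$\big|\Psi(y)-h(y)e^{-Ny^2/2+N\chi(y)}\big|\le Le^{-N/L}\quad\text{on }(-1/L,1/L).$$
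*Then $\frac1{2\pi}\int\Psi=(2\pi N)^{-1/2}(1+O(N^{-1}))$ as $N\to\infty$, with a constant depending only on $L$.*

**Proof.** By the first bound, the region $|y|>N^{-1/3}$ contributes $O(N^{-2})$. In the remaining region,
$$h(y)e^{N\chi(y)}=1+h'(0)y+\tfrac16N\chi'''(0)y^3+O(y^2+Ny^4+N^2y^6).$$
Integrate against $e^{-Ny^2/2}$. The odd terms vanish and the remainder gives $O(N^{-3/2})$. ∎

### 2.2 Proof of Theorem 1.1.

For $\operatorname{Re}z>0$, set $F_x(z)=\mathbb E[e^{-\Phi_x(z)}]$ and $G_x(z)=\mathbb E[e^{-\Phi_x(z)}R_z(x)]$. Both are holomorphic, by dominated convergence. We rely on three lemmas, proved in Section 2.4.

**Lemma 2.2 (concentration).** *There is $q_0>0$ such that, for all $x,\lambda>0$ and $-2\le q\le q_0$,*
$$\log\mathbb E\,e^{q(\Phi_x(\lambda)-x\gamma(\lambda))}\le Cq^2x\,\omega(\lambda).$$

**Lemma 2.3 (decay on vertical lines).** *For all $x,\lambda>0$ and $y\in\mathbb R$,*
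$$\mathbb E\big|e^{-\Phi_x(\lambda(1+iy))}\big|\le CF_x(\lambda)(1+y^2)^{-cx\omega(\lambda)} .$$

**Lemma 2.4 (spectral expansion).** *The functions $A,B$ have the properties stated in the introduction, and $A(\lambda)e^{-x\Lambda(\lambda)}\le F_x(\lambda)\le e^{-x\Lambda(\lambda)}$. There are $c_0,\delta>0$ such that, for every $\lambda>0$, the functions $\Lambda,A,B$ extend holomorphically to $\Delta_\lambda=\{|z-\lambda|<\delta\lambda\}$. On this disc,*
$$c\le|A(z)|,|B(z)|\le C,\qquad|\Lambda(z)-\Lambda(\lambda)|\le c_0(1+k)/4 .$$
*Moreover, if $x(1+k)\ge1$, each of the functions*
$$F_x-Ae^{-x\Lambda},\qquad G_x-Be^{-x\Lambda},\qquad\frac{\partial_xG_x+\Lambda Be^{-x\Lambda}}{1+k}$$
*is bounded in modulus on $\Delta_\lambda$ by $Ce^{-x\Lambda(\lambda)-c_0x(1+k)/2}$.*

#### 2.2.1 The derivatives of $\Lambda$.

By Lemma 2.4, $\operatorname{Re}\Lambda(z)=-\lim_{x\to\infty}x^{-1}\log|F_x(z)|$ on $\Delta_\lambda$. Jensen's inequality and Lemma 2.2 with $q=-1$ therefore give
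$$0\le\gamma-\Lambda\le C\omega\quad\text{on }(0,\infty).$$
Since $|F_x(z)|\le F_x(\operatorname{Re}z)$, we have $\operatorname{Re}\Lambda(z)\ge\Lambda(\operatorname{Re}z)$. Statement 2.4 gives $|\gamma''(z)|\le-\gamma''(\operatorname{Re}z)$. Taylor's formula in the imaginary direction then gives $\operatorname{Re}\gamma(z)\le\gamma(\operatorname{Re}z)+C\omega(\lambda)$ on $\Delta_\lambda$.

It follows that $\operatorname{Re}(\gamma-\Lambda)\le C\omega(\lambda)$ on $\Delta_\lambda$. Apply the Borel–Carathéodory inequality and Cauchy's estimates. After decreasing $\delta$, we obtain
$$|\gamma(z)-\Lambda(z)|+\lambda^2|\Lambda''(z)|\le C\omega(\lambda),\qquad z\in\Delta_\lambda .\tag{2.10}$$

Letting $x\to\infty$ in Lemma 2.3 gives, for small $y$,
$$\operatorname{Re}\Lambda(\lambda(1+iy))\ge\Lambda(\lambda)+c\,\omega(\lambda)\log(1+y^2).$$
Letting $y\to0$ and using (2.10), we conclude that $-\lambda^2\Lambda''(\lambda)\asymp\omega(\lambda)$.

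So $\Lambda$ is strictly concave. Also $0\le\Lambda\le\gamma$, whence $\Lambda(0+)=0$ and $\Lambda'(\infty)=0$. By (2.9),
$$\Lambda(\lambda)-\lambda\Lambda'(\lambda)=\int_0^\lambda\mu|\Lambda''(\mu)|\,d\mu\asymp\omega(\lambda).$$
This proves
$$N\asymp I\asymp x\omega(\lambda),\qquad\Lambda\ge c\,\omega,\qquad\Lambda\asymp\gamma .\tag{2.11}$$
Finally, $\Lambda'(0+)=\gamma'(0+)=1/v_\kappa$. For $\kappa\le1$ both derivatives are infinite, and for $\kappa>1$ we have $\omega(\lambda)=o(\lambda)$.

#### 2.2.2 Inversion.

In the three cases of Statement 2.1, $\mathbb E[e^{-\Phi_x(z)}m_z]$ equals $F_x(z)$, $G_x(z)$ and $-\partial_xG_x(z)$. The last identity holds because $\mathbb P(X_t>x)=\int_x^\infty d_t$. Let $\mathsf a$ stand for $A$, $B$ and $\Lambda B$ respectively, and put
$$\Psi(y)=\frac{e^{I+zt}\,\mathbb E[e^{-\Phi_x(z)}m_z]}{(1+iy)\,\mathsf a(\lambda)},\qquad z=\lambda(1+iy).$$

Recall that $|m_z|\le|1+iy|m_\lambda$. In the first two cases $m_\lambda\le1$. In the third, $m_\lambda\le2\lambda/\tilde Y_\lambda(x)$, a variable independent of $\Phi_x(z)$ with mean $\gamma(\lambda)\le C\Lambda(\lambda)$. Lemmas 2.3 and 2.4 thus give
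$$|\Psi(y)|\le C(1+y^2)^{-cN}.$$
For large $N$ the same bounds justify Fubini's theorem in (2.7). The annealed quantity is therefore $\mathsf a(\lambda)e^{-I}\frac1{2\pi}\int\Psi$.

We have $x(1+k)\ge cx\omega(\lambda)\ge cN$. Lemma 2.4 and the equation $x\Lambda'(\lambda)=t$ give, for $|y|<\delta$,
$$\Psi(y)=h(y)e^{-Ny^2/2+N\chi(y)}+O(e^{-cN}),$$
where
$$h(y)=\frac{\mathsf a(z)}{(1+iy)\mathsf a(\lambda)},\qquad N\chi(y)=-x\Big[\Lambda(z)-\sum_{j=0}^2\Lambda^{(j)}(\lambda)\frac{(z-\lambda)^j}{j!}\Big].$$
In the third case the error carries an extra factor $(1+k)/\Lambda(\lambda)\le Cx(1+k)/N$, which is absorbed by $e^{-c_0x(1+k)/2}$. By (2.10), (2.11) and (2.2) applied to $\gamma$, the functions $h$ and $\chi$ are bounded on a complex disc of fixed radius. Lemma 2.1 yields the three formulas.

For the converse, fix a large $N_1$. Suppose that $x\le v_\kappa t$ or $N(x,t)\le N_1$. As $t'$ decreases from $x/v_\kappa$ to $0$, the continuous function $N(x,t')$ goes from $0$ to $\infty$. Hence $N(x,t')=N_1$ for some $t'\le t$, and
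$$\mathbb P(H(x)\le t)\ge\mathbb P(H(x)\le t')\ge cN_1^{-1/2}e^{-CN_1}.$$
This completes the proof. ∎

### 2.3 Proof of Theorem 1.2.

The proof of the next lemma is also given in Section 2.4.

**Lemma 2.5.** *Let $0<\kappa<1$. There is a function $\mathcal F$, analytic near $0\in\mathbb R^3$, such that for small $\lambda$*
$$\Lambda(\lambda)=\lambda^\kappa\mathcal F\big(\lambda^\kappa,\ \lambda^\kappa\log\tfrac1\lambda,\ \lambda^{1-\kappa}\big).$$
*It satisfies $\mathcal F(0)=a$, $\partial_2\mathcal F(0)=4a^2/\kappa$ and $\partial_3\mathcal F(0)=-4/(1-\kappa)$.*

Let $x=t^\kappa u$ and $p=(\rho^\kappa,\rho^\kappa\log\frac1\rho,\rho^{1-\kappa})$, so that $p\to0$. Since $x\rho^\kappa=\rho t=U$,
$$\frac{x\Lambda(\ell\rho)-\ell\rho t}U=\ell^\kappa\mathcal F\big(\ell^\kappa p_1,\ \ell^\kappa(p_2-p_1\log\ell),\ \ell^{1-\kappa}p_3\big)-\ell .$$
At $p=0$ the right side is $a\ell^\kappa-\ell$. It has a nondegenerate maximum $C_1$ at $\ell_0=(a\kappa)^{1/(1-\kappa)}$.

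By the implicit function theorem, the nearby critical point $\ell(p)$ and the critical value $\mathcal J(p)$ are analytic in $p$. By strict concavity of $\Lambda$, the saddle point is $\lambda=\ell(p)\rho$. Therefore
$$\lambda\to0,\qquad I=U\mathcal J(p),\qquad N/U\to a\kappa(1-\kappa)\ell_0^\kappa=\kappa C_1 .$$
As $A(0+)=B(0+)=1$, Theorem 1.1 gives the equivalent.

Differentiating the critical value, we find
$$\mathcal J(p)-C_1=\frac{4a^2\ell_0^{2\kappa}}\kappa p_2-\frac{4\ell_0}{1-\kappa}p_3+O(p_1+|p|^2).$$
The $p_2$ term dominates if $\kappa\le1/2$, and the $p_3$ term dominates if $\kappa>1/2$. Thus $U|\mathcal J(p)-C_1|$ is of order $U^{1+\kappa}t^{-\kappa}\log(t/U)$ in the first case, and of order $U^{2-\kappa}t^{\kappa-1}$ in the second. It tends to $0$ exactly when $u\ll u_*(t)$. ∎

### 2.4 Proof of the lemmas.

#### 2.4.1 Proof of Lemma 2.2.

Let $\mathcal L=\frac12\partial_s^2-b\,\partial_s$ be the generator of $S$, and $\mathcal D(g)=\frac12\int g'^2d\pi$ its Dirichlet form. For $g\in C_c^\infty$, integration by parts gives $\int(2b^2-b')g^2d\pi=2\int bgg'\,d\pi$. Hence
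$$\int(b^2-b')g^2d\pi\le\int g'^2d\pi .\tag{2.12}$$
The function $b'=2k\cosh s$ satisfies $\max(2k,|b-\kappa/2|)\le b'\le2k+|b|+\kappa/2$. Consequently
$$b^2+b'\ge c(1+k),\qquad2ke^s\le2b'\le b^2-b'+C(1+k).$$
Integrating by parts again, and applying (2.12) to $g'$, we get
$$\int(\mathcal Lg)^2d\pi=\frac14\int(g''^2+2b'g'^2)\,d\pi\ge\frac14\int(b^2+b')g'^2d\pi\ge c(1+k)\mathcal D(g).$$
As $C_c^\infty$ is a core, $-\mathcal L$ has spectral gap at least $c(1+k)$. Combining this with (2.12) and $\gamma\le C(1+k)$, we obtain
$$\int(1+\gamma+ke^s)g^2d\pi\le C\mathcal D(g)\quad\text{whenever }\int g\,d\pi=0 .\tag{2.13}$$

Put $\varphi(s)=q(ke^s-\gamma)$, which has mean zero under $\pi$. By the Feynman–Kac formula, after truncating $\varphi$ if $q>0$, the quantity in the lemma is at most
$$x\sup\Big\{\int\varphi g^2d\pi-\mathcal D(g):\ \int g^2d\pi=1\Big\}.$$
Write $g=\alpha+g_1$, with $\alpha$ constant and $g_1$ centered. Then $|\alpha|\le1$, and by (2.8) and (2.13),
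$$\int\varphi g^2d\pi\le C|q|\sqrt{\omega(\lambda)\mathcal D(g)}+\int\varphi g_1^2d\pi .$$
By (2.13), the last term is at most $\mathcal D(g)/2$ if $|q|\le q_0$, for a suitably small $q_0$. The same is true if $-2\le q\le0$ and $\lambda\le\lambda_0$, for a suitably small $\lambda_0$, because then $\varphi\le2\gamma$ is small. In both cases the supremum is at most $Cq^2\omega(\lambda)$.

In the remaining case, $\lambda>\lambda_0$ and $-2\le q<-q_0$. Then $q(\Phi_x-x\gamma)\le2x\gamma\le Cq^2x\omega(\lambda)$. ∎

#### 2.4.2 Proof of Lemma 2.3.

We first bound the lower tail of $\mathcal N_x$. By (2.4), $-\Phi_x''$ is decreasing, so for $\mu>0$
$$\mathcal N_x(\mu)\ge Z:=2\Phi_x(2\mu)-\Phi_x(\mu)-\Phi_x(3\mu).$$
By (2.8) and (2.9), $\mathbb EZ\ge cx\omega(\mu)$. Hölder's inequality and Lemma 2.2 give, for small $q>0$,
$$\log\mathbb Ee^{-qZ}\le(-cq+Cq^2)\,x\omega(\mu).$$
Fixing such a $q$ and using $\mathcal N_x\ge0$, we obtain
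$$\mathbb E\,e^{-\frac23\mathcal N_x(\mu)}\le e^{-cx\omega(\mu)} .\tag{2.14}$$

Put $n=x\omega(\lambda)$. Let $\tilde{\mathbb E}$ be the expectation under the probability with density $e^{-\Phi_x(\lambda)}/F_x(\lambda)$ with respect to $\mathcal P$. By (2.5), it is enough to bound $\tilde{\mathbb E}e^{-D(y)}$.

Jensen's inequality gives $F_x(\lambda)\ge e^{-x\gamma(\lambda)}$. So, by Lemma 2.2 with $q=-2$, the density has $L^2$ norm at most $e^{C'n}$. For $|y|\ge1$, the Cauchy–Schwarz inequality together with (2.6), (2.14) and (2.9) gives
$$\tilde{\mathbb E}e^{-D(y)}\le e^{C'n}\big(\mathbb Ee^{-2D(y)}\big)^{1/2}\le\exp\big(\tfrac13+C'n-c'n|y|^\sigma\big).$$
Choose $M\ge1$ with $c'M^\sigma\ge2C'$. For $|y|\ge M$ this bound is at most $\exp(\frac13-\frac12c'n|y|^\sigma)$. For $|y|\le M$, the last line of (2.6) and Jensen's inequality give
$$\tilde{\mathbb E}e^{-D(y)}\le\big(\tilde{\mathbb E}e^{-D(M)}\big)^{y^2/M^2}\le e^{1/3-cny^2}.$$
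The lemma follows, since $\log(1+y^2)\le C\min(y^2,|y|^\sigma)$. ∎

#### 2.4.3 Proof of Lemma 2.4.

We have $\Omega_\lambda'=-b\Omega_\lambda$ and $V_\lambda=\frac12(b^2-b')+ke^s$. Hence $\mathcal H_\lambda=\Omega_\lambda(-\mathcal L+ke^s)\Omega_\lambda^{-1}$. By Statement 2.3, the conditional mean of $R_\lambda(x)$ given the increments of $W$ to the left of $x$ is $r_\lambda(S_x)$. The Feynman–Kac formula gives
$$F_x(\lambda)=\langle\Omega_\lambda,e^{-x\mathcal H_\lambda}\Omega_\lambda\rangle,\qquad G_x(\lambda)=\langle\Omega_\lambda,e^{-x\mathcal H_\lambda}(r_\lambda\Omega_\lambda)\rangle .\tag{2.15}$$
The two bounds on $F_x(\lambda)$ follow from the spectral theorem. Note also that $0\le\Lambda\le\langle\Omega_\lambda,\mathcal H_\lambda\Omega_\lambda\rangle=\gamma$.

*The gap.* Let $\Lambda_1$ be the second eigenvalue of $\mathcal H_\lambda$. The gap of $-\mathcal L$ and the min–max principle give $\Lambda_1\ge c$, while $\Lambda\le\gamma\to0$ as $\lambda\to0$.

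For every $\eta\in(0,1)$ we have $V_\lambda\ge2(1-\eta)k^2s^2-C_\eta$. Comparison with the harmonic oscillator gives $\Lambda\ge(1-o(1))k$ and $\Lambda_1\ge(3-o(1))k$ as $\lambda\to\infty$, while $\Lambda\le\gamma\sim k$.

The eigenvalues are simple and continuous in $\lambda$. Hence there is $c_0>0$ with $\Lambda_1-\Lambda\ge c_0(1+k)$ for all $\lambda$.

*The amplitudes.* The same estimates show that
$$1-A(\lambda)\le\frac{\gamma-\Lambda}{\Lambda_1-\Lambda}\to0$$
both as $\lambda\to0$ and as $\lambda\to\infty$. In both limits, therefore, $\|f_\lambda-\Omega_\lambda\|_2\to0$ and $B(\lambda)-\mathbb ER_\lambda\to0$.

As $\lambda\to0$, $Y_\lambda\to0$ in probability and $\tilde Y_\lambda$ converges to a Gamma law, so $\mathbb ER_\lambda\to1$. As $\lambda\to\infty$, $\pi$ concentrates at $0$, so $\mathbb ER_\lambda\to1/2$. The functions $A$ and $B$ are positive, and continuous by the perturbation argument below. They are thus bounded away from $0$.

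*Complex parameters.* For $z\in\Delta_\lambda$, define $V_z,\mathcal H_z,\Omega_z,r_z$ by replacing $k$ with $\sqrt{2z}$. Then
$$|V_z-V_\lambda|\le C\delta(k^2\sinh^2s+1)\le C\delta(V_\lambda+C).$$
So, for small $\delta$, the $\mathcal H_z$ form a holomorphic family of sectorial operators [11, Chapter VII, §4].

Put $T_z=(\mathcal H_z-\Lambda(\lambda))/(1+k)$ and $T=T_\lambda$. The spectrum of $T$ lies in $\{0\}\cup[c_0,\infty)$. Since $\Lambda(\lambda)\le C(1+k)$, we have in the sense of forms
$$T_z=T+(T+1)^{1/2}\Theta_z(T+1)^{1/2},\qquad\|\Theta_z\|\le C\delta .$$
Let $\zeta$ lie outside the disc $\{|\zeta|<c_0/4\}$ and outside the sector $\{|\arg(\zeta-c_0/2)|<\pi/4\}$. Then $\|(T+1)(T-\zeta)^{-1}\|\le C$. For $\delta$ small, independently of $\lambda$, the resolvent
$$(T_z-\zeta)^{-1}=(T+1)^{-1/2}\big[(T-\zeta)(T+1)^{-1}+\Theta_z\big]^{-1}(T+1)^{-1/2}$$
therefore exists and has norm at most $C$.

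The Riesz projection $\Pi_z$ of the disc is then holomorphic, of rank one and of norm at most $C$. Call $\Lambda(z)$ the corresponding eigenvalue of $\mathcal H_z$. It satisfies $|\Lambda(z)-\Lambda(\lambda)|\le c_0(1+k)/4$. The operator $e^{-\tau T_z}(1-\Pi_z)$ is the Cauchy integral of $e^{-\tau\zeta}$ against the resolvent along the boundary of the sector. So it and its $\tau$-derivative have norm at most $Ce^{-c_0\tau/2}$ for $\tau\ge1$.

The function $K_\kappa$ has no zero in the right half-plane. Its asymptotics at $0$ and $\infty$ give
$$\sup_s|r_z(s)|\le\|\Omega_z\|_2^2=\frac{K_\kappa(4\operatorname{Re}\sqrt{2z})}{|K_\kappa(4\sqrt{2z})|}\le C .$$
By analytic continuation, (2.15) holds on $\Delta_\lambda$; recall that $\langle\cdot,\cdot\rangle$ is bilinear. Taking $\tau=x(1+k)$ gives the three expansions, with
$$A(z)=\langle\Omega_z,\Pi_z\Omega_z\rangle,\qquad B(z)=\langle\Omega_z,\Pi_z(r_z\Omega_z)\rangle .$$
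These functions are bounded on $\Delta_\lambda$ and bounded below at its center. By Cauchy's estimates, they are bounded below on $\Delta_\lambda$ once $\delta$ is decreased. ∎

#### 2.4.4 Proof of Lemma 2.5.

Put $\epsilon=8\lambda$, $w=2ke^s$ and $v=\epsilon/w$, and write $\vartheta=w\,d/dw$ and $\tilde\vartheta=v\,d/dv$. For $E=\Lambda(\lambda)$, the function $g=f_\lambda/\Omega_\lambda$ solves the two equivalent equations
$$(\vartheta^2-\kappa\vartheta+2E)g=w(\vartheta+1)g-\epsilon w^{-1}\vartheta g,\tag{2.16}$$
$$(\tilde\vartheta^2+\kappa\tilde\vartheta+2E)g=v\tilde\vartheta g+\epsilon v^{-1}(1-\tilde\vartheta)g.\tag{2.17}$$
We study each of them for independent complex parameters $(E,\epsilon)$ near $(0,0)$.

*Floquet solutions.* The monodromy matrix of (2.16) around $|w|=1$ is holomorphic in $(E,\epsilon)$. The Wronskian is proportional to $w^{\kappa-1}e^{w+\epsilon/w}$, so this matrix has determinant $e^{2\pi i\kappa}$. At $(0,0)$ the origin is a regular singular point with exponents $0$ and $\kappa$. The eigenvalues $1$ and $e^{2\pi i\kappa}$ are distinct.

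Hence there are a holomorphic function $\nu(E,\epsilon)$ with $\nu(0,0)=0$, and solutions
$$g_-=w^\nu P_-(w),\qquad g_+=w^{\kappa-\nu}P_+(w),$$
holomorphic in the parameters. Here $P_\pm$ are single-valued on $\mathbb C\setminus\{0\}$, normalized to have constant Laurent coefficient $1$. For $\epsilon=0$, the indicial equation $\nu^2-\kappa\nu+2E=0$ gives $\partial_E\nu(0,0)=2/\kappa$.

In the same way, (2.17) has normalized solutions $\tilde g_-=v^{-\nu}\tilde P_-(v)$ and $\tilde g_+=v^{\nu-\kappa}\tilde P_+(v)$. The exponent $\nu$ is the same, because the two equations are equivalent when $\epsilon\ne0$. For $\epsilon>0$, the normalization forces
$$\tilde g_-=\epsilon^{-\nu}g_-,\qquad\tilde g_+=\epsilon^{\nu-\kappa}g_+ .$$

*Recessive solutions.* Both equations have an irregular singular point of rank one at infinity, with leading coefficients independent of $(E,\epsilon)$. By [15, Chapter 7, §§2–3], (2.16) has a solution $g_\infty\sim1/w$ as $w\to+\infty$, and (2.17) has a solution $g_0\to1$ as $v\to+\infty$. These solutions are holomorphic in the parameters, with locally uniform asymptotics. All other solutions are proportional to these or grow like $w^\kappa e^w$ and $v^{-1-\kappa}e^v$ respectively.

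Write $g_\infty=\alpha_-g_-+\alpha_+g_+$ and $g_0=\beta_-\tilde g_-+\beta_+\tilde g_+$, with holomorphic coefficients. Since $f_\lambda\in L^2$, the function $f_\lambda/\Omega_\lambda$ is proportional to both $g_\infty$ and $g_0$. Thus, for small $\lambda$ and $E=\Lambda(\lambda)$,
$$Q(E,\epsilon):=\frac{\beta_+\alpha_-}{\beta_-\alpha_+}=\epsilon^{\kappa-2\nu(E,\epsilon)} .\tag{2.18}$$
The denominator does not vanish near $(0,0)$, as we now check.

*The linear part of $Q$.* At $(0,0)$ we have $g_+=w^\kappa e^w$ and
$$g_\infty=\kappa^{-1}\Big(1-w^\kappa e^w\int_w^\infty y^{-\kappa}e^{-y}dy\Big).$$
So $\alpha_-=1/\kappa$ and $\alpha_+=-\Gamma(1-\kappa)/\kappa$. At the same point $g_0=\tilde g_-=1$, so $\beta_-=1$ and $\beta_+=0$. Also $\tilde\vartheta\tilde g_+=-\kappa v^{-\kappa}e^v$.

Let a dot denote the derivative at $(0,0)$ in a direction $(\dot E,\dot\epsilon)$. By (2.17), the function $\varphi=\tilde\vartheta\dot g_0$ solves
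$$\tilde\vartheta\varphi+(\kappa-v)\varphi=-2\dot E+\dot\epsilon/v .$$
Since $\dot g_0$ is bounded at $+\infty$,
$$\varphi=v^{-\kappa}e^v\int_v^\infty y^{\kappa-1}e^{-y}\Big(2\dot E-\frac{\dot\epsilon}y\Big)dy .$$
This equals $\big(2\dot E\,\Gamma(\kappa)-\dot\epsilon\,\Gamma(\kappa-1)\big)v^{-\kappa}e^v$ plus a single-valued function.

On the other hand, differentiating $g_0=\beta_-\tilde g_-+\beta_+\tilde g_+$ shows that $\varphi$ equals $-\kappa\dot\beta_+v^{-\kappa}e^v$ plus a single-valued function. Hence $\dot\beta_+=-\kappa^{-1}\Gamma(\kappa)\big(2\dot E+\dot\epsilon/(1-\kappa)\big)$. This gives
$$8^{-\kappa}Q(E,8\lambda)=\frac1a\Big(E+\frac{4\lambda}{1-\kappa}\Big)+O(|E|^2+|\lambda|^2).$$

*Conclusion.* Put $p=(\lambda^\kappa,\lambda^\kappa\log\frac1\lambda,\lambda^{1-\kappa})$ and $\Lambda=p_1\theta$. Then $\theta$ is bounded, because $0\le\Lambda\le\gamma$. Equation (2.18) becomes
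$$8^{-\kappa}\,\frac{Q(p_1\theta,8p_1p_3)}{p_1}=\exp\Big(2(p_2-p_1\log8)\,\frac{\nu(p_1\theta,8p_1p_3)}{p_1}\Big).$$
Both sides are analytic in $(\theta,p)$, because $Q$ and $\nu$ vanish at $(0,0)$. At $p_1=0$ the equation reads
$$\frac1a\Big(\theta+\frac{4p_3}{1-\kappa}\Big)=\exp\Big(\frac4\kappa\,p_2\theta+16\,\partial_\epsilon\nu(0,0)\,p_2p_3\Big).$$
It follows that $\theta\to a$ as $\lambda\to0$. The implicit function theorem gives $\theta=\mathcal F(p)$, with the stated derivatives. ∎

## 3. Quenched speedup.

### 3.1 Proof of Theorem 1.3.

By (2.4), $\Phi_x'$ decreases strictly from $E_W[H(x)]$ to $0$, so $\lambda=\lambda_W$ is well defined. In (2.7), put
$$\Psi(y)=\frac{e^{I_W+zt-\Phi_x(z)}\,m_z}{(1+iy)\,m_\lambda}.$$
By (2.5) and (2.6), $|\Psi(y)|\le(1+y^2)^{-N_W/4}$ as soon as $N_W\ge2$.

For $|z-\lambda|\le\lambda/2$, formula (2.4) gives $|\Phi_x''(z)|\le8N_W/\lambda^2$, and (2.2) bounds $m_z/m_\lambda$. Hence $\Psi=he^{-N_Wy^2/2+N_W\chi}$ near $0$, where $h(y)=m_z/((1+iy)m_\lambda)$ and $\chi$ satisfy the assumptions of Lemma 2.1 with an absolute constant $L$. That lemma gives the result. ∎

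### 3.2 Proof of Theorem 1.4.

Here $\kappa<1$, so $\omega(\lambda)\asymp\gamma(\lambda)\asymp\lambda^\kappa$ for $\lambda\le1$. We have $1/R_\lambda=1+Y_\lambda/\tilde Y_\lambda$ and
$$\mathbb E(Y_\lambda/\tilde Y_\lambda)^{\kappa/2}=\big(K_{\kappa/2}(4k)/K_\kappa(4k)\big)^2 .\tag{3.1}$$
This quantity is at most $1$, and tends to $0$ with $\lambda$. Let $0<\varepsilon<1$, $\lambda\le1$ and $n=x\gamma(\lambda)$. By (3.1), Lemma 2.2 and Markov's inequality,
$$\mathcal P\big(|\Phi_x(\lambda)-n|>\varepsilon n\ \text{ or }\ -\log R_\lambda(x)>\varepsilon n\big)\le Ce^{-c\varepsilon^2n}.\tag{3.2}$$
The function $(a/\kappa)\ell^\kappa-\ell$ attains its maximum $C_3$ at $\ell_1=a^{1/(1-\kappa)}$.

#### 3.2.1 Proof of (i).

We claim that, for each $\ell>0$,
$$\Phi_x(\ell\rho)/U\to(a/\kappa)\ell^\kappa,\qquad U^{-1}\log R_\rho(x)\to0 .\tag{3.3}$$
Convergence in probability follows from (3.2).

Suppose now that $U\gg\log\log t$. Fix $\varepsilon<1/2$, and put $x_i=(1+\varepsilon)^i$ and $\lambda_j=(1+\varepsilon)^{-j}$ for $i,j\ge0$. For each $i$ there are $O(i)$ indices $j$ with $x_i\gamma(\lambda_j)\ge1$. Take $L=L(\varepsilon)$ large. By the Borel–Cantelli lemma, almost surely, for $i$ large, the event in (3.2) fails at every $(x_i,\lambda_j)$ with $x_i\gamma(\lambda_j)\ge L\log i$. Since $\log\log x\sim\log\log t$, the grid points next to $(x,\ell\rho)$ eventually satisfy this condition.

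To pass from the grid to $(x,\ell\rho)$ we use three facts:

- $\Phi_x(\lambda)$ increases in both variables.
- $\Phi_x(\lambda)-\log R_\lambda(x)$ increases in $x$, by Statement 2.1.
- $\log R_\lambda(x)$ changes by $O(1)$ when $\lambda$ is multiplied by a bounded factor, by (2.2).

These give (3.3) up to an error $O(\varepsilon)$. Letting $\varepsilon\to0$ proves (3.3) almost surely.

By (2.4), $\Phi_x$ is concave and $\Phi_x'$ is convex. So the first limit in (3.3) can be differentiated twice, locally uniformly in $\ell$. It follows that
$$\lambda_W/\rho\to\ell_1,\qquad I_W/U\to C_3,\qquad N_W/U\to(1-\kappa)\ell_1=\kappa C_3 .$$
Also $\log R_{\lambda_W}(x)=\log R_\rho(x)+O(1)=o(U)$. Theorem 1.3 gives the almost sure statement. The statement in probability follows by the same argument along subsequences.

#### 3.2.2 Proof of (ii).

To an interval $[y,y']$ of length $1/\gamma(\lambda)$ we attach $\Xi=\log\mathsf c(y')$, where $\mathcal A\mathsf c=\lambda\mathsf c$, $\mathsf c(y)=1$ and $\mathsf c'(y)=0$. This variable is nonnegative and depends only on the increments of $W$ in $[y,y']$.

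Let $\mathsf s$ be the solution with $\mathsf s(y)=0$ and $\mathsf s'(y)=1$. Positivity of $\phi_\lambda$ gives $\mathsf c(y')>\tilde Y_\lambda(y)\mathsf s(y')$. By the first equality in (2.3), translated to $y$,
$$0\le\int_y^{y'}Y_\lambda-\Xi\le-\log R_\lambda(y).$$
Let $\lambda\to0$. Then (3.1) gives $\mathbb E\Xi\to1$, and Lemma 2.2 gives $\mathbb Ee^{q_0\Xi}\le C$. Lemmas 2.4 and 2.5 give
$$\mathbb Ee^{-\Xi}\ge A(\lambda)e^{-\Lambda(\lambda)/\gamma(\lambda)}\to e^{-\kappa}>e^{-1}.$$
So every weak limit of $\Xi$ has mean $1$ and is not constant. By compactness, there is $c_1\in(0,1)$ such that $\mathcal P(\Xi\ge1+2c_1)\ge c_1$ for all small $\lambda$.

Now take $t_j=e^{j^2}$, and let $x_j,U_j$ be the corresponding values of $x,U$. Put $\lambda_j=\ell_1U_j/t_j$. Then $x_{j-1}/x_j\to0$ and $U_j=O(\log j)$. The interval $[x_{j-1},x_j]$ contains $n_j\sim\ell_1U_j/\kappa$ consecutive intervals of length $1/\gamma(\lambda_j)$. Their variables $\Xi$ are independent and identically distributed.

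Fix $\eta\in(0,1)$. Let $E_j$ be the event that the first $\lceil\eta n_j\rceil$ of these variables are at least $1+2c_1$, and that the others sum to at least $(1-\eta-c_1\eta)n_j$. By Chebyshev's inequality, $\mathcal P(E_j)\ge\frac12c_1^{\eta n_j+1}$ for large $j$. If $\eta$ is small, then $\sum_j\mathcal P(E_j)=\infty$. For large $j$ the events $E_j$ are independent, so almost surely infinitely many of them occur.

On $E_j$ we have $\Phi_{x_j}(\lambda_j)\ge(1+c_1\eta)n_j$. Chernoff's bound then gives
$$-\log P_W(H(x_j)\le t_j)\ge\Phi_{x_j}(\lambda_j)-\lambda_jt_j\ge\Big(C_3+\frac{c_1\eta\,\ell_1}\kappa+o(1)\Big)U_j .$$
Since $P_W(X_t>x)\le P_W(H(x)\le t)$, this proves (ii) for both probabilities. ∎
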